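\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

\begin{document}

\title[Trails and $S$-sets]{Trails, $S$-sets and an inversion identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. The Berenstein--Zelevinsky trails in a fundamental module of a Kac--Moody algebra define linear functions which serve to describe the crystal $B(\infty)$. Joseph proved that, in the absence of ``false trails'', these functions are the integer points of the convex hulls of certain $S$-sets. He deduced that the absence of false trails is equivalent to the existence of the giant $S$-set envelope.

We give a short proof of these results. The trails which differ only in the exponents of one simple root vector are collected into a polynomial. The corresponding simple reflection acts on it by inverting the variables. When there are no false trails, the resulting identity forces the polynomial to be an explicit product of linear forms. The trails are the monomials of this product and their proportionality factors are its coefficients.

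\section{Introduction}\label{1}

\subsection{}\label{1.1}

Throughout, $\mathfrak g$ is a complex Kac--Moody algebra, with no assumption of symmetrizability. We write $\pi=\{\alpha_i\}_{i\in I}$ for its simple roots and $W$ for its Weyl group. The symbols $\alpha_i^\vee,e_i,f_i,s_i,\varpi_i$ denote the simple coroots, Chevalley generators, simple reflections and fundamental weights. We fix a finite or infinite sequence $i_1,i_2,\ldots$ in $I$, with index set $J$, such that every product $w_j=s_{i_j}\cdots s_{i_1}$ is reduced.

Such a sequence gives Kashiwara's realization of $B(\infty)$ inside the set $B_J$ of finitely supported maps $J\to\mathbb N$. For $W$ finite, Berenstein and Zelevinsky \cite{BZ} described the image by linear inequalities indexed by trails (for the Langlands dual of $\mathfrak g$). A trail is a monomial in the $e_i$ which does not annihilate a certain vector, and it is hard to decide which monomials qualify.

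\subsection{}\label{1.2}

Joseph \cite{J3} related trails to the $S$-sets which he had introduced in \cite{J1}. For each $s\in I$ the trails fall into classes, the members of a class differing only in the exponents of $e_s$. A class $T$ may be viewed as a set of lattice points. Its lexicographically least member determines integers $\bc=(c_1,\ldots,c_{n-1})$, and hence a polytope $K(\bc)$ whose extremal points form an $S$-set. The class has a subset $T^-$ of trails which are already present one step earlier in $J$. There are said to be no false trails if $T^-\subset K(\bc)$.

The central assertion \cite[Thm.~7.6]{J3} is that $T$ is then exactly the set of integer points of $K(\bc)$. It gives the main result of that paper, namely the equivalence of the absence of false trails with the existence of the giant $S$-set envelope \cite[Cor.~8.3, Thms.~8.7, 9.1]{J3}. We prove these statements as Theorems \ref{5.3} and \ref{6.2}. We do not address the conjecture that false trails never occur, nor the variant criterion \cite[Thm.~9.2]{J3}.

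\subsection{}\label{1.3}

The only earlier proof known to us is the original one. It computes the matrix coefficients of the powers of $f_s$ on an $n$-fold tensor product, appeals to Demazure modules, and solves a linear system coming from the Chevalley--Serre relations. It then constructs trails by an induction through the binary fusion of $S$-graphs, and bounds them by reduction to a separately treated ``rigid case''.

None of these steps is needed here. We show that the normalized generating function $F$ of a class without false trails is
$$F_\bc=\prod_{\eta\geq1}\ \prod_{[p,q]}\big(1+X_q+X_qX_{q-1}+\cdots+X_qX_{q-1}\cdots X_p\big),$$
where $[p,q]$ runs over the maximal intervals of $\{i: c_i\geq\eta\}$. There are three steps. The Weyl element of $SL(2)$ expresses $F$ through the generating function of $T^-$ (Section \ref{3}). The product $F_\bc$ satisfies the same identity, and its support is the set of integer points of $K(\bc)$ (Section \ref{4}). Finally a look at highest monomials shows that $F-F_\bc$ vanishes (Section \ref{5}).

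Only definitions are taken from \cite{J3}. The proof uses basic facts on integrable modules \cite[Chap.~3]{K} and Hall's marriage theorem. As in \cite{J3}, the identification of the extremal points of $K(\bc)$ with an $S$-set is quoted from \cite{J2}. It is needed only to express the conclusion in the language of $S$-sets.

\subsection{}\label{1.4}

Several of the ideas have precedents. Reading trails as the monomials of a matrix coefficient is due to Berenstein and Zelevinsky \cite{BZ}. Kanakubo, Koshevoy and Nakashima \cite{KKN} gave an algorithm for listing these monomials, valid in particular in the classical types and in type $G_2$. Up to a monomial, $F_\bc$ is one of the non-crossing products of differences from the invariant theory of binary forms; see \cite{KR}. Finding the lattice points of a Minkowski sum of simplices by Hall's theorem is a known method; see Postnikov \cite{P}. The comparison of lowest and highest monomials in \ref{5.2} is close in spirit to Joseph's minimax theorem \cite[4.7]{J3}, and to Qin's use of degrees and codegrees in cluster algebras \cite{Q}.

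\section{Trails}\label{2}

This section sets up the framework of \cite[Sects.~2, 4]{J3}, with proofs of the few facts required.

\subsection{Definitions}\label{2.1}

Let $(s,k)\in J$ be the position of the $k^{th}$ occurrence of $s\in I$. Fix $t\in I$ occurring in the sequence, and let $V$ be the simple module generated by a lowest weight vector $v_{-\varpi_t}$. Put $\mu_0=-\varpi_t$ and $\mu_j=-w_j\varpi_t$. The root $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ is positive, so the $W$-invariance of weight multiplicities gives the following property. It is the only property of the sequence that we use.

\medskip

$(E)$. One has $\dim V_{\mu_j}=1$ and $\mu_j=s_{i_j}\mu_{j-1}=\mu_{j-1}+d_j\alpha_{i_j}$ with $d_j\in\mathbb N$. Every weight of $V$ in $\mu_j+\mathbb Z\alpha_{i_j}$ lies between $\mu_{j-1}$ and $\mu_j$.

\medskip

In particular $e_{i_j}^{d_j}V_{\mu_{j-1}}=V_{\mu_j}$ and $f_{i_j}^{d_j}V_{\mu_j}=V_{\mu_{j-1}}$.

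Given a sequence $K=(n_j)_{j\in J}$ in $\mathbb N$, put $v_1=e_tv_{-\varpi_t}$ and $v_{j+1}=e_{i_j}^{n_j}v_j$. The weights of these vectors are $\gamma_1=-s_t\varpi_t$ and $\gamma_{j+1}=\gamma_j+n_j\alpha_{i_j}$. We say that $K$ \textit{trivializes} at $j$ if $\gamma_{j'+1}=\mu_{j'}$ for all $j'\geq j$. We call $K$ a \textit{trail} if it trivializes at some $j\in J$ and all the $v_{j+1}$ are non-zero. The set of trails is denoted by $\mathscr K_t^{BZ}$. The initial driving trail $K_t^1$ has $n_j=0$ for $j\leq(t,1)$ and $n_j=d_j$ afterwards.

\subsection{}\label{2.2}

The definition in \cite[2.2]{J3} also includes a positivity condition $(P)$. Part (i) below shows that it holds automatically. Call two sequences $s$-\textit{equivalent} if they agree at every $j$ with $i_j\neq s$.

\begin{lemma} Let $K$ be a trail and let $s$ occur in the sequence.

(i) $\gamma_{j+1}\in\mu_j+\mathbb N\pi$ for all $j\in J$.

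(ii) $f_sv_{(s,1)}=0$, unless $s=t$ and $K=K_t^1$. No other trail is $t$-equivalent to $K_t^1$.

(iii) If $K$ trivializes at $(s,n)$, then so does every trail $s$-equivalent to $K$.
\end{lemma}

\begin{proof}
(i) Let $\xi_j$ be a non-zero linear form on $V$ which kills every weight space other than $V_{\mu_j}$. Put $D_j=\xi_j\circ U(\mathfrak b^-)$, where $\mathfrak b^-$ is the negative Borel subalgebra. Consider the subalgebra $\mathfrak p=\mathbb Ce_{i_j}+\mathfrak b^-$. Since $\xi_{j-1}\circ e_{i_j}=0$ by $(E)$, we have $D_{j-1}=\xi_{j-1}\circ U(\mathfrak p)$. This space contains $\xi_j$, which is a multiple of $\xi_{j-1}\circ f_{i_j}^{d_j}$. Hence it contains $D_j\circ e_{i_j}^{n_j}$, and so $D_j(v_{j+1})\neq0$ implies $D_{j-1}(v_j)\neq0$. Now $D_j(v_{j+1})\neq0$ whenever $K$ trivializes at $j$. It therefore holds for all $j$, which gives (i).

(ii) We have $\gamma_{(s,1)}=-\varpi_t+\alpha_t+\beta$ with $\beta\in\mathbb N(\pi\setminus\{\alpha_s\})$. Every weight of $V$ except $-\varpi_t$ lies in $-\varpi_t+\alpha_t+\mathbb N\pi$. Hence $f_sv_{(s,1)}\neq0$ requires $s=t$ and $\beta=0$. For both assertions it remains to show that a trail with $n_j=0$ for all $j<(t,1)$ is $K_t^1$. Such a trail has $\gamma_{(t,1)}=\mu_{(t,1)}$, so $n_{(t,1)}=0$ by $(E)$. From there on, $\gamma_j=\mu_{j-1}$ gives $n_j\leq d_j$ by $(E)$ and $n_j\geq d_j$ by (i), so that $\gamma_{j+1}=\mu_j$.

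(iii) Let $\gamma'_j$ be the weights of the second trail. If $j\geq(s,n)$ and $i_j=s$, then $\gamma'_{j+1}\in\mu_j+\mathbb Z\alpha_s$, whence $\gamma'_{j+1}=\mu_j$ by (i) and $(E)$. At the remaining positions the two trails have the same exponents.
\end{proof}

\subsection{Functions}\label{2.3}

Let $m_j$ be the co-ordinate functions on $B_J$. For any sequence $K=(n_j)$ of integers, define the $\gamma_j$ as above and put
$$z^K=\sum_{j\in J}\tfrac12\alpha_{i_j}^\vee(\gamma_j+\gamma_{j+1})m_j=\sum_{j\in J}\big(n_j+\alpha_{i_j}^\vee(\gamma_j)\big)m_j.$$
One recovers $n_1,n_2,\ldots$ successively from $z^K$, so we may identify $K$ with $z^K$. Increasing $n_{(s,i)}$ by one adds to $z^K$ the Kashiwara function
$$r_s^i=m_{(s,i)}+\sum_{j>(s,i)}\alpha_{i_j}^\vee(\alpha_s)m_j.$$

\subsection{Classes}\label{2.4}

A \textit{class of type} $s$ is an $s$-equivalence class of trails which trivialize at some occurrence of $s$. The class $\{K_t^1\}$ of type $t$ is called exceptional. Until the end of Section \ref{5} we fix a non-exceptional class $T$ of type $s$, and a position $j=(s,n)$ at which its members trivialize. Let $T^-$ consist of those members which trivialize at $j-1$. We put $N=\{1,\ldots,n-1\}$ and write $e,h,f,d$ for $e_s,\alpha_s^\vee,f_s,d_j$.

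Let $u_1=v_{(s,1)}\in V$. For $1<i\leq n$, let $u_i\in U(\mathfrak g)$ be the product of the simple root vectors applied strictly between the positions $(s,i-1)$ and $(s,i)$. These elements depend only on $T$. With the adjoint action on $U(\mathfrak g)$, each $u_i$ is killed by $f$; for $u_1$ this is Lemma \ref{2.2}(ii). Let $-a_i$ be the eigenvalue of $h$ on $u_i$. Then the members of $T$ correspond to those $\bk\in\mathbb N^n$ for which
$$\overline v_\bk:=e^{k_n}u_ne^{k_{n-1}}u_{n-1}\cdots e^{k_1}u_1$$
is a non-zero vector of weight $\mu_j$. The members of $T^-$ are those with $k_n=d$.

Write $k^{(i)}=k_1+\cdots+k_i$, and similarly for other tuples. The sum $k^{(n)}$ is constant on $T$. Order $\mathbb Z^n$ lexicographically, comparing first co-ordinates first. Let $\bl=(\ell_1,\ldots,\ell_n)$ be the least member of $T$ and $L$ the corresponding trail. If $K\in T$ corresponds to $\bk$, then by \ref{2.3}
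\begin{equation}\label{z}
z^K=z^L+\sum_{i\in N}\lambda_i(r_s^i-r_s^{i+1}),\qquad\text{where }\lambda_i=k^{(i)}-\ell^{(i)}.
\end{equation}
Through $K\mapsto\lambda$ we regard $T$ as a subset of $\mathbb Z^N$ containing $0$. For any $\lambda\in\mathbb Q^N$ we set $\lambda_0=\lambda_n=0$. Finally the coefficient of $m_{(s,i)}$ in $z^L$ is $-c_i$, where
\begin{equation}\label{c}
c_i=a^{(i)}-\ell^{(i)}-\ell^{(i-1)}\qquad(1\leq i\leq n).
\end{equation}
We put $\bc=(c_i)_{i\in N}$ and $c_0=\ell_0=0$.

\medskip

\textbf{Remark}. Our $T$ is the set of trails denoted by $T_s(\mathbf a)$ or $T_s^+(\mathbf a)$ in \cite[4.3]{J3}. There a non-zero $\overline v_\bk$ of lower weight stands for the trail obtained by increasing $k_n$. This convention rests on the assertion \cite[Lemma 4.2]{J3} that the $\overline v_\bk$ span a simple $\mathfrak{sl}(2)$ module, which we do not use and which can fail. Take type $D_4$ with central node $s=t=2$, so that $V=\mathfrak g$. Let the sequence begin $1,3,2,1,3,4,2$. The exponents $1,1,1,0,0,1,1$ give a trail trivializing at $7$, with $u_1$ of weight $-\alpha_2-\alpha_4$ and $u_2=e_4$. The vectors $u_2eu_1$ and $eu_2u_1$ are non-zero multiples of $\alpha_4^\vee$ and $\alpha_2^\vee$, so they are independent and of equal weight. Our proof shows that the description of the trails is unaffected.

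\section{An $SL(2)$ Computation}\label{3}

\subsection{}\label{3.1}

Take indeterminates $x_1,\ldots,x_n$, and put $y_i=x_i+\cdots+x_n$ and $y_{n+1}=0$. Let $\iota$ be the automorphism of $\mathbb C(x_1,\ldots,x_n)$ given by $y_i\mapsto-1/y_i$ for $1\leq i\leq n$. Thus
\begin{equation}\label{iota}
\iota(x_i)=\frac{x_i}{y_iy_{i+1}}\quad(i<n),\qquad \iota(x_n)=-\frac1{x_n}.
\end{equation}
Using multi-index notation, consider the $V$-valued polynomial
$$G=\sum_{\bk\in\mathbb N^n}\frac{x^\bk}{\bk!}\,\overline v_\bk=\exp(x_ne)u_n\cdots\exp(x_1e)u_1.$$
Put $v_+=\overline v_\bl/\bl!$, and define $v_-\in V_{\mu_{j-1}}$ by $v_+=e^dv_-/d!$. Let $Q^+v_+$ and $Q^-v_-$ be the components of $G$ of weights $\mu_j$ and $\mu_{j-1}$. The polynomial $Q^\pm$ is homogeneous of degree $(a^{(n)}\pm d)/2$. The monomials of $Q^+$ correspond to the members of $T$, and $x^\bl$ has coefficient $1$. By $(E)$, $Q^-$ does not involve $x_n$, and $x_n^dQ^-$ is the part of $Q^+$ corresponding to $T^-$.

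\begin{lemma} As a polynomial in $y_1,\ldots,y_n$, $G$ has degree at most $a_i$ in $y_i$. Moreover
\begin{equation}\label{inv}
Q^+=y_1^{a_1}\cdots y_n^{a_n}\,\iota(Q^-).
\end{equation}
\end{lemma}

\begin{proof}
The action of $e,h,f$ on $V$ and their adjoint action on $U(\mathfrak g)$ are locally finite. They integrate to actions of $SL(2)$ which are compatible with products. Let $u$ be a lowest weight vector of weight $-a$ in either module, and write $u(y)=\exp(ye)\cdot u$. The submodule generated by $u$ is $S^a(\mathbb C^2)$, in which $u(y)$ is the $a^{th}$ power of the column vector with entries $y,1$. So $u(y)$ has degree $a$, and for $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have
$$\sigma u(y)=y^au(-1/y).$$
Taking $u=v_-$ and comparing coefficients of $y^d$ gives $\sigma v_+=v_-$.

Since $x_i=y_i-y_{i+1}$, we have $G=u_n(y_n)\cdots u_1(y_1)$. This gives the degree bound, and also $\sigma G=y_1^{a_1}\cdots y_n^{a_n}\iota(G)$. As $\sigma$ permutes the weight spaces according to the reflection in $\alpha_s$, the component of weight $\mu_{j-1}$ of this identity is \eqref{inv}.
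\end{proof}

\subsection{}\label{3.2}

For a non-zero polynomial $R$ in the $x_i$, let $\lo R$ and $\hi R$ be its lexicographically lowest and highest monomials. Both maps are multiplicative, so they extend to non-zero rational functions. If finitely many rational functions have distinct lowest monomials, then their sum is non-zero and has the least of these as its lowest monomial, as one sees by clearing denominators. The analogous statement holds for highest monomials.

Observe that $\lo y_i=x_n$ and $\hi y_i=x_i$. By \eqref{iota} we get $\lo\iota(x_i)=x_i/x_n^2$ for every $i\leq n$. Hence for $R\neq0$ homogeneous of degree $r$,
\begin{equation}\label{lo}
\lo\big(y_1^{a_1}\cdots y_n^{a_n}\,\iota(R)\big)=x_n^{a^{(n)}-2r}\lo R.
\end{equation}

\begin{lemma} One has $\ell_n=d$, $c_n=0$, and $c_p\geq0$ for all $p\in N$.
\end{lemma}

\begin{proof}
By \eqref{inv} and \eqref{lo}, $Q^-\neq0$ and $x^\bl=\lo Q^+=x_n^d\lo Q^-$. Thus $\ell_n=d$, and $c_n=a^{(n)}-2\ell^{(n)}+\ell_n=0$.

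Let $R$ be the coefficient of $x_{p+1}^{\ell_{p+1}}\cdots x_n^{\ell_n}$ in $Q^+$. It is homogeneous of degree $\ell^{(p)}$ in $x_1,\ldots,x_p$, and $\lo R=x_1^{\ell_1}\cdots x_p^{\ell_p}$. For the rest of this proof define $y_i,\iota,G$ with $p$ in place of $n$. Then $R$ is obtained by applying a linear form on $V$ to $G=u_p(y_p)\cdots u_1(y_1)$, so it has degree at most $a_i$ in $y_i$. Therefore $y_1^{a_1}\cdots y_p^{a_p}\iota(R)$ is a polynomial. By \eqref{lo}, the exponent of $x_p$ in its lowest monomial is $a^{(p)}-2\ell^{(p)}+\ell_p=c_p$.
\end{proof}

In particular $T^-=\{\lambda\in T:\lambda_{n-1}=0\}$.

\subsection{}\label{3.3}

We now rewrite \eqref{inv} so that only $\bc$ appears. For $i\in N$ put $X_i=x_i/x_{i+1}$ and $Y_i=y_i/y_{i+1}$. Thus $X^\lambda=\prod_{i=1}^nx_i^{\lambda_i-\lambda_{i-1}}$ for $\lambda\in\mathbb Z^N$, and similarly for $Y^\lambda$. Let $A$ be the ring of Laurent polynomials in the $X_i$. For $R\in A$, let $\supp R\subset\mathbb Z^N$ be its set of exponents and $R^-$ the sum of its terms with $\lambda_{n-1}=0$. Define
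$$F=Q^+/x^\bl\in A,\qquad \Phi(R)=Y^\bc\,\iota(R).$$
Then $\supp F=T$ and $\supp F^-=T^-$, and $F$ has constant term $1$. The map $\Phi$ is linear, with values in $\mathbb C(x_1,\ldots,x_n)$.

\begin{lemma}

(i) $\Phi(F^-)=F$.

(ii) If $\lambda\in\mathbb Z^N$ and $\lambda_{n-1}=0$, then $\Phi(X^\lambda)=X^\lambda Y^{\lambda^*-\lambda}$, where
$$\lambda_i^*:=c_i-\lambda_{i-1}\qquad(1\leq i\leq n).$$
\end{lemma}

\begin{proof}
Substitute $Q^-=x_1^{\ell_1}\cdots x_{n-1}^{\ell_{n-1}}F^-$ in \eqref{inv}. By \eqref{iota} and $x_n=y_n$ this gives $F=\iota(F^-)\prod_{i=1}^ny_i^{a_i-\ell_i-\ell_{i-1}}$. The exponent of $y_i$ equals $c_i-c_{i-1}$ by \eqref{c}, and $c_n=0$. Hence (i). For (ii), use $\iota(X_i)=X_i/(Y_iY_{i+1})$, valid for $i\leq n-2$.
\end{proof}

Note that the formula gives $\lambda_n^*=0$, in agreement with our convention.

\section{The Polytope of an $S$-set}\label{4}

\subsection{}\label{4.1}

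Choose a total order $\prec$ on $N$ such that $p\prec q$ implies $c_p\leq c_q$. Call $p<q$ in $N$ \textit{adjacent} if every integer strictly between them comes after both for $\prec$. Equivalently, $p$ and $q$ are neighbours, for the natural order, in some initial segment of $\prec$. The polytope $K(\bc)\subset\mathbb Q^N$ of \cite[1.4]{J2} and \cite[7.1]{J3} is defined by
$$0\leq\lambda_i\leq c_i\quad(i\in N),\qquad \lambda_q-\lambda_p\geq\min(0,c_q-c_p)\quad(p<q\text{ adjacent}).$$
By \cite[Thm.~1.4]{J2}, its set of extremal points is the canonical $S$-set $Z(\bc)\subset\mathbb Z^N$. Put $K_{\mathbb Z}(\bc)=K(\bc)\cap\mathbb Z^N$, and let $K_{\mathbb Z}^-(\bc)$ be the subset on which $\lambda_{n-1}=0$.

\begin{lemma} The polytope $K(\bc)$ is also defined by
\begin{equation}\label{ineq}
\lambda_p-\lambda_q\leq\kappa(p,q):=c_p-\min_{p\leq i\leq q}c_i\qquad(0\leq p\leq q\leq n).
\end{equation}
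\end{lemma}

\begin{proof}
The case $p=q$ is trivial. The cases $p=0$ and $q=n$ say that $0\leq\lambda_i\leq c_i$, and adjacent pairs give the other defining inequalities. Let $p<q$ in $N$ be non-adjacent, and let $i$ be the $\prec$-least integer strictly between them. Then $c_i\leq\max(c_p,c_q)$, so $c_i$ is the minimum of $\bc$ on at least one of $[p,i]$ and $[i,q]$. It follows that $\kappa(p,q)=\kappa(p,i)+\kappa(i,q)$. By induction on $q-p$, the inequality for $(p,q)$ is a sum of inequalities for adjacent pairs.
\end{proof}

\subsection{}\label{4.2}

For each integer $\eta\geq1$, split $\{i\in N:c_i\geq\eta\}$ into maximal intervals. Call these intervals \textit{blocks}, an interval being counted once for each $\eta$ at which it arises. Exactly $c_p$ blocks contain $p$. For $p<q$, exactly $\kappa(p,q)$ blocks contain $p$ but not $q$.

For a block $B=[i,i'-1]$ put $\widehat B=[i,i']$ and
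$$\phi_B=\frac{x_i+\cdots+x_{i'}}{x_{i'}}=\frac{y_i-y_{i'+1}}{y_{i'}-y_{i'+1}}.$$
Then $F_\bc:=\prod_B\phi_B$ is the polynomial in the $X_i$ displayed in \ref{1.3}. Its constant term is $1$.

\begin{lemma}

(i) $\Phi(F_\bc^-)=F_\bc$.

(ii) $\supp F_\bc=K_{\mathbb Z}(\bc)$.
\end{lemma}

\begin{proof}
(i) Setting $X_{n-1}=0$ shows that $F_\bc^-$ is the product of the $\phi_B$ with $i'<n$. Also $Y^\bc=\prod_By_i/y_{i'}$. If $i'<n$, then $(y_i/y_{i'})\,\iota(\phi_B)=\phi_B$. If $i'=n$, then $y_i/y_{i'}=\phi_B$. Multiply these identities together.

(ii) There is no cancellation when $F_\bc$ is expanded. Hence $\lambda\in\mathbb Z^N$ lies in $\supp F_\bc$ if and only if one can choose an element from each $\widehat B$ so that every $i\in[1,n]$ is chosen exactly
$$\rho_i:=\lambda_i-\lambda_{i-1}+\#\{B:\max\widehat B=i\}$$
times. Let $0\leq p<q\leq n$. The blocks with $p<\max\widehat B\leq q$ are of two kinds: those with $\widehat B\subset[p+1,q]$, and those containing $p$ but not $q$. Therefore
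\begin{equation}\label{hall}
\sum_{i=p+1}^q\rho_i-\#\{B:\widehat B\subset[p+1,q]\}=\lambda_q-\lambda_p+\kappa(p,q).
\end{equation}
If a choice exists, the left hand side is non-negative, so $\lambda$ satisfies \eqref{ineq}.

Conversely assume \eqref{ineq}. Taking $q=p+1$ in \eqref{hall} gives $\rho_q\geq0$, and taking $(p,q)=(0,n)$ shows that $\sum\rho_i$ is the number of blocks. Make $\rho_i$ copies of each $i$, and join each block $B$ to all copies of elements of $\widehat B$. Given a family of blocks, split the union of its sets $\widehat B$ into maximal intervals. Each of these sets lies in one such interval. Summing \eqref{hall} over the intervals, we see that the family has at least as many neighbours as members. By Hall's theorem \cite{H} the blocks can be matched with distinct neighbours. By counting, every copy is used, so this is the required choice.
\end{proof}

\section{The Product Formula}\label{5}

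\subsection{The Bounds}\label{5.1}

\begin{lemma} Let $R\in A$ satisfy $\supp R\subset K_{\mathbb Z}^-(\bc)$ and $\Phi(R)\in A$. Then $\supp\Phi(R)\subset K_{\mathbb Z}(\bc)$.
\end{lemma}

\begin{proof}
We verify \eqref{ineq} for a pair $p<q$, omitting the trivial pair $(0,n)$. Give $x_{p+1},\ldots,x_q$ degree one and the other $x_i$ degree zero. The least degree of a term of a polynomial extends to a valuation $\nu$ on $\mathbb C(x_1,\ldots,x_n)$, and $\nu(X^\lambda)=\lambda_q-\lambda_p$. So we must show that $\nu(\Phi(R))\geq-\kappa(p,q)$. It suffices to prove this bound for each rational function $\Phi(X^\lambda)=X^\lambda Y^{\lambda^*-\lambda}$ with $\lambda\in K_{\mathbb Z}^-(\bc)$.

If $q<n$, then $\nu(y_i)=0$ for all $i\leq n$, so $\nu(\Phi(X^\lambda))=\lambda_q-\lambda_p\geq-\kappa(p,q)$.

If $q=n$, then $\nu(y_i)=\nu(x_i)$ for all $i\leq n$, so
$$\nu(\Phi(X^\lambda))=\nu(X^{\lambda^*})=\lambda_{p-1}-c_p\geq-c_p=-\kappa(p,n),$$
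as required.
\end{proof}

\subsection{Uniqueness}\label{5.2}

\begin{lemma} If $R$ is as in Lemma \ref{5.1} and $R\neq0$, then the constant term of $R$ is non-zero.
\end{lemma}

\begin{proof}
Since $\hi Y_i=X_i$, we have $\hi\Phi(X^\lambda)=X^{\lambda^*}$ for $\lambda\in\supp R$. These monomials are distinct, so one of them is $\hi\Phi(R)$. By Lemma \ref{5.1} there is thus some $\lambda\in\supp R$ such that both $\lambda$ and $\lambda^*$ lie in $K(\bc)$. We show that $\lambda=0$.

Take $p\in N$, and let $q>p$ be least with $c_q\leq c_p$. It exists because $c_n=0$. Then $\kappa(p,q-1)=0$ and $\kappa(p,q)=c_p-c_q$. Apply \eqref{ineq} to $\lambda$ with the pair $(p,q-1)$, and to $\lambda^*$ with the pair $(p,q)$. This gives
$$\lambda_p\leq\lambda_{q-1}\qquad\text{and}\qquad\lambda_{q-1}\leq\lambda_{p-1}.$$
Hence $0\leq\lambda_p\leq\lambda_{p-1}$ for all $p\in N$. As $\lambda_0=0$, we obtain $\lambda=0$.
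\end{proof}

\subsection{}\label{5.3}

\textbf{Definition} \cite[7.6]{J3}. The class $T$ has \textit{no false trails} if $T^-\subset K_{\mathbb Z}^-(\bc)$.

\begin{thm} The following are equivalent.

(i) $T$ has no false trails.

(ii) $F=F_\bc$.

(iii) $T=K_{\mathbb Z}(\bc)$, the set of integer points of the convex set whose extremal points form the $S$-set $Z(\bc)$.

(iv) $T\subset K_{\mathbb Z}(\bc)$.
\end{thm}

\begin{proof}
Assume (i) and put $R=F^--F_\bc^-$. By Lemma \ref{4.2}(ii), its support lies in $K_{\mathbb Z}^-(\bc)$. By Lemmas \ref{3.3}(i) and \ref{4.2}(i), $\Phi(R)=F-F_\bc\in A$. The constant term of $R$ is zero, so $R=0$ by Lemma \ref{5.2}. Hence $F-F_\bc=\Phi(R)=0$, which is (ii).

Lemma \ref{4.2}(ii) shows that (ii) implies (iii). Clearly (iii) implies (iv), and (iv) implies (i).
\end{proof}

\textbf{Remark 1}. Part (ii) gives the proportionality factors between trails in closed form. If $\bk$ corresponds to $\lambda$, then $\overline v_\bk/\bk!$ equals $\overline v_\bl/\bl!$ multiplied by the coefficient of $X^\lambda$ in $F_\bc$, a positive integer. For example $\bc=(3,2)$ gives $F=(1+X_1)(1+X_2+X_1X_2)^2$, and there are nine trails.

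\medskip

\textbf{Remark 2}. Replacing $j$ by a later occurrence of $s$ does not change $L$, and only appends zeros to $\bc$ and to each $\lambda\in T$. So $F$ and $F_\bc$ are unchanged, and the conditions of the theorem depend only on $T$.

\section{False Trails and the Giant $S$-set Envelope}\label{6}

\subsection{}\label{6.1}

For a class $T$ and a position $j$ as in \ref{2.4}, let $\mathscr K(T)$, $\mathscr K_j^-(T)$ and $Z(T)$ be the sets of functions which the right hand side of \eqref{z} assigns to $K_{\mathbb Z}(\bc)$, $K_{\mathbb Z}^-(\bc)$ and $Z(\bc)$. The first and third do not depend on $j$. For the exceptional class all three are taken to be $\{z^{K_t^1}\}$, and this class is deemed to have no false trails. Put
$$\mathscr K_t(s)=\bigcup_T\mathscr K(T),\qquad Z_t(s)=\bigcup_TZ(T),$$
the unions being over all classes of type $s$.

Let $\mathscr F^j$ be the set of trails which trivialize at $j$, with $\mathscr F^0=\emptyset$. By Lemma \ref{2.2}(iii), for $j\in J$ it is the union of a set $\mathbf E^j$ of classes of type $i_j$. For $\mathscr K_t(s)$ to contain all trails one needs the following condition, which is implicit in \cite[8.2]{J3} and is discussed in \ref{6.3}.

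\medskip

$(C)$. For each $s\in I$, every trail trivializes at some occurrence of $s$.

\subsection{}\label{6.2}

Condition (ii) below is what is called constructibility in \cite[9.1]{J3}. The common value of the $\mathscr K_t(s)$ in (iv) is the giant $S$-set envelope $\mathscr K_t$.

\begin{thm} The sets $\mathscr K(T)$ attached to distinct classes of the same type are disjoint, and the following are equivalent.

(i) No class has false trails.

(ii) $\mathscr F^{j-1}\subset\bigsqcup_{T\in\mathbf E^j}\mathscr K_j^-(T)$ for all $j\in J$.

(iii) $\mathscr F^j=\bigsqcup_{T\in\mathbf E^j}\mathscr K(T)$ for all $j\in J$.

\noindent Under $(C)$ they are also equivalent to

(iv) $\mathscr K_t(s)=\mathscr K_t^{BZ}$ for all $s\in I$.

\noindent When (iv) holds, one has for all $s\in I$ and $b\in B_J$
$$\max_{z\in Z_t(s)}z(b)=\max_{K\in\mathscr K_t^{BZ}}z^K(b).$$
\end{thm}

\begin{proof}
Let $T$ have type $s$. By \ref{2.3}, each element of $\mathscr K(T)$ equals $z^K$ for a unique integer sequence $K$, and this sequence is $s$-equivalent to the members of $T$. This proves disjointness, and shows that any trail in $\mathscr K(T)$ belongs to $T$. The conditions may therefore be tested one class at a time. Thus (ii) says that $T^-\subset\mathscr K_j^-(T)$ for all $j$ and all $T\in\mathbf E^j$, which is (i). Condition (iii), and under $(C)$ also (iv), says that $T=\mathscr K(T)$ for every class. This is equivalent to (i) by Theorem \ref{5.3}.

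The value $z^K(b)$ depends only on a fixed finite number of initial exponents of $K$. These are bounded because the $e_i$ act locally nilpotently, so the maxima exist. They agree because $\mathscr K(T)$ contains $Z(T)$ and lies in its convex hull.
\end{proof}

\subsection{}\label{6.3}

The proof shows that (iv) implies $(C)$, so nothing is lost by assuming it. Condition $(C)$ is automatic when every $s\in I$ occurs infinitely often.

Suppose instead that $W$ is finite and that the sequence is a reduced word for its longest element. Then $(C)$ can be arranged as follows. The last $\mu_j$ is the highest weight of $V$, which is a fundamental weight $\varpi_r$. For $s\neq r$, neither of $\varpi_r\pm\alpha_s$ is a weight of $V$. Append each $s\neq r$ once to the sequence, with $\mu_j=\varpi_r$ and $d_j=0$ at the new positions. Property $(E)$ persists, so all of the above applies. Every trail has zero exponents after the last occurrence of $r$, and trivializes at that occurrence. Hence the trails and their functions are unchanged, and $(C)$ holds for the extended sequence.

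\section{Index of Notation}\label{7}

The main symbols are listed under the subsection which introduces them.

\medskip

\ref{1.1}. $\mathfrak g,\pi,I,W,e_i,f_i,s_i,\varpi_i,J,w_j,B_J$.

\ref{2.1}. $(s,k),V,\mu_j,d_j,v_j,\gamma_j,\mathscr K_t^{BZ},K_t^1$.

\ref{2.3}. $m_j,z^K,r_s^i$.

\ref{2.4}. $T,T^-,n,N,d,u_i,a_i,\overline v_\bk,k^{(i)},\bl,L,\lambda,\bc$.

\ref{3.1}. $x_i,y_i,\iota,G,Q^\pm$.

\ref{3.2}. $\lo,\hi$.

\ref{3.3}. $X_i,Y_i,A,R^-,F,\Phi,\lambda^*$.

\ref{4.1}. $K(\bc),Z(\bc),K_{\mathbb Z}(\bc),K_{\mathbb Z}^-(\bc),\kappa(p,q)$.

\ref{4.2}. $\widehat B,\phi_B,F_\bc$.

\ref{6.1}. $\mathscr K(T),\mathscr K_j^-(T),Z(T),\mathscr K_t(s),Z_t(s),\mathscr F^j,\mathbf E^j$.

\end{document}
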